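# Random multifractals beyond independent cascades: travelling-wave tails and the domain of validity of the Mirlin–Evers relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At random critical points, the Inverse Participation Ratios (I.P.R.) $Y_q$ are expected to propagate as travelling waves in $\ln L$, with tail exponents obeying the Mirlin–Evers relation $\beta_q\tau_{typ}(q)=\tau_{av}(q\beta_q)$. Monthus and Garel derived this scenario for cascades with independent normalized generators and proposed that it is general. We settle the question for normalized products of finite-range random layers, Gaussian or not, in any dimension. In these measures the normalization correlates all scales. We determine rigorously the two spectra and the tail exponents for all real $q$. The relation holds for $q>1$, and there is no power-law tail for $0<q<1$. For $q<0$ the tail exponent is the smaller of the cascade value and $\kappa/|q|$, where $\kappa$ is the tail exponent of the normalization. The relation is therefore valid for all $q$ if and only if $\kappa=\infty$. For the critical zero mode of Dirac fermions in a random vector potential, it fails exactly on $-1<q<0$.

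## I. Introduction

The question studied here comes from two lines of work, one on cascades and one on logarithmically correlated potentials.

### A. Travelling waves and independent cascades

Mirlin and Evers [1] proposed that $Y_q/Y_q^{typ}$ has a scale-invariant law with a power-law tail, and that the tail exponent is fixed by the multifractal spectra. Foster, Ryu and Ludwig [2] supported this picture by functional renormalization. Monthus and Garel [3] obtained it from a linear tail analysis for cascades whose generators sum to one and are independent between generations. They conjectured that it extends to other random multifractals, and left correlated generations as an open problem.

For independent cascades the I.P.R. are partition functions of a branching random walk, so rigorous results are available. Convergence and moments are treated in [4], tails in [5], and the critical and frozen regimes in [6,7].

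### B. Normalized multifractals in finite dimension

A physical multifractal is usually normalized once, over the whole sample. Its I.P.R. is then a ratio $Z_q/Z_1^q$ of two strongly dependent partition functions. The standard example is the zero mode of two-dimensional Dirac fermions in a random vector potential, whose intensity is the exponential of a log-correlated Gaussian field [8].

For Gaussian fields, the tail of a single high-temperature partition function is known [9], as are the critical and frozen limits [10,11]. The average of the ratio for $q>1$ was predicted by Fyodorov [12], who found a "pre-freezing" transition, and established by Wong [13]. Chataignier and Pain [14] studied related overlaps for branching Brownian motion. Huang [15] obtained tail bounds for Gaussian ratios corresponding to $0<q<1$, which are sharper than ours in that range.

### C. Tails of the normalized I.P.R.

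To our knowledge, the tail exponent of the ratio has not been determined for $q>1$ or $q<0$, even for Gaussian fields. This is the quantity that the Mirlin–Evers relation concerns. We compute it without assuming Gaussian statistics or a tree geometry, and we find exactly when the relation fails.

Several tools are classical: tilted measures and martingale moments [4], the bootstrap for negative moments [16], and the Dekking–Host tightness argument [17]. Lemma 4 below is a non-Gaussian version of an estimate used in [13]. The main additional steps are a comparison of each partition function with its largest cell, and a decorrelation bound between peaks and troughs.

Section II defines the models and states the results. Section III contains the renormalization estimates, and Section IV the analysis of the front and its tail. Section V computes the averaged spectrum and tests the relation. Section VI concludes.

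## II. Reminder on the Mirlin–Evers scenario and statement of the results

### A. Reminder on the exponents

Let $\mathbb E$ denote the disorder average and $Y_q^{typ}=e^{\mathbb E\ln Y_q}$. The two spectra are defined by
$$Y_q^{typ}=L^{-\tau_{typ}(q)+o(1)},\qquad \mathbb E Y_q=L^{-\tau_{av}(q)+o(1)}.$$
A variable $y$ has *tail exponent* $\beta\in(0,\infty]$ if $\ln\mathbb P(y>t)/\ln t\to-\beta$ as $t\to\infty$. The scenario asserts that the limit of $Y_q/Y_q^{typ}$ has a tail exponent $\beta_q$ satisfying
$$\beta_q\,\tau_{typ}(q)=\tau_{av}(q\beta_q).\tag{1}$$

### B. Notion of layered multifractals

Let $D=[0,1)^d$, let $b\ge2$ be an integer, and let $\mathcal D_k$ be the set of $b$-adic cubes of side $b^{-k}$. The distance $|x-z|$ is either the sup-norm distance or the $b$-adic one, namely the side of the smallest $b$-adic cube containing both points. In both cases $\mathcal D_k$ can be coloured with $3^d$ colours so that distinct cubes of one colour are more than $b^{-k}$ apart.

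The *layers* $\xi_0,\xi_1,\dots$ are independent random fields on $D$ with the following properties.

**(H1) Self-similarity.** For $Q\in\mathcal D_k$, the fields $(\xi_{k+i})_{i\ge0}$, restricted to $Q$ and dilated to $D$, have the law of $(\xi_i)_{i\ge0}$. Every $\xi_k(x)$ has the law of one non-constant variable $\xi$, with $\mathbb Ee^{\xi}=1$ and $\mathbb Ee^{p\xi}<\infty$ for all real $p$.

**(H2) Finite range.** Restrictions of $\xi_k$ to sets more than $b^{-k}$ apart are independent.

**(H3) Regularity.** For $i<k$, let $\omega_{i,k}(x)=\sup\{|\xi_i(z)-\xi_i(x)|:|z-x|\le b^{1-k}\}$. For some $\delta>0$ and every $s>0$,
$$\mathbb Ee^{s\omega_{i,k}(x)}\le1+C_sb^{-\delta(k-i)}.$$

For a sample of size $L=b^n$, put
$$w_n(x)=\prod_{k<n}b^{-d}e^{\xi_k(x)},\qquad Z_q(n)=b^{dn}\int_Dw_n^q\,dx,\qquad Y_q(n)=\frac{Z_q(n)}{Z_1(n)^q}.\tag{2}$$
Then $\mathbb E\,w_n(x)^p=b^{-n(d+\varphi(p))}$, where
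$$\varphi(p)=d(p-1)-\log_b\mathbb Ee^{p\xi}.\tag{3}$$
This function is analytic and strictly concave, with $\varphi(0)=-d$ and $\varphi(1)=0$.

**(H4) Non-degeneracy.** $\varphi'(1)>0$.

The class contains the cascades of [3] whose generators have all negative moments. For those, $Z_1\equiv1$. It also contains non-conservative tree cascades, log-Poisson cascades in continuous space [18], and the Gaussian fields of Section V B. On a tree, normalizing a non-conservative cascade gives generators with Markovian correlations, the state being the mass of the subtree.

Write $\alpha(p)=\varphi'(p)$ and $f(p)=p\alpha(p)-\varphi(p)$. We need the following special points, each taken to be infinite if it does not exist:

- $q_-<0$ and $q_+>1$, the zeros of $f$;
- $p_*$, the zero of $\varphi'$;
- $\kappa$, the zero of $\varphi$ beyond $1$.

One has $f>0$ exactly on $(q_-,q_+)$, and $q_+<p_*<\kappa$ when $\kappa$ is finite. We call $q$ *frozen* if $q\notin(q_-,q_+)$.

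### C. Results

**Theorem 1 (spectra).** Under (H1)–(H4),
$$\tau_{typ}(q)=\begin{cases}q\,\varphi'(q_-),&q\le q_-,\\ \varphi(q),&q_-\le q\le q_+,\\ q\,\varphi'(q_+),&q\ge q_+,\end{cases}\tag{4}$$
$$\tau_{av}(q)=\begin{cases}\varphi(q)+\varphi(-q),&q\le-\kappa,\\ \varphi(q),&-\kappa\le q\le p_*,\\ \varphi(p_*),&q\ge p_*.\end{cases}\tag{5}$$

For $q\notin[0,1]$ define
$$\beta_q^0=\sup\{s>0:\ \varphi(\min(qs,p_*))\ge s\,\tau_{typ}(q)\}.\tag{6}$$
The difference of the two sides is concave in $s$. If $q$ is not frozen, it vanishes at $s=1$ with slope $f(q)>0$. Hence $\beta^0_q>1$, and the inequality is strict on $(1,\beta_q^0)$. If $q$ is frozen, the inequality holds only at $s=\beta_q^0=q_\pm/q\le1$, where $q_\pm$ has the sign of $q$. We set
$$\boxed{\ \beta_q=\begin{cases}\beta_q^0,&q>1,\\ \infty,&0<q<1,\\ \min(\beta_q^0,\ \kappa/|q|),&q<0.\end{cases}}\tag{7}$$

A sequence of sizes $n_i\to\infty$ is called *regular* if the front moves at its mean velocity around these sizes. Precisely, for each $\varepsilon>0$ there is $C$ such that, for all $k\in\mathbb Z$,
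$$\limsup_{i\to\infty}\Big|\log_b\frac{Y_q^{typ}(n_i+k)}{Y_q^{typ}(n_i)}+k\,\tau_{typ}(q)\Big|\le C+\varepsilon|k|.\tag{8}$$

**Theorem 2 (travelling waves).** Assume (H1)–(H4), let $q\ne0,1$, and put $y_q(n)=Y_q(n)/Y_q^{typ}(n)$. Then $\sup_n\mathbb E|\ln y_q(n)|<\infty$. Moreover:

(i) If $q$ is not frozen, $y_q(n)$ converges almost surely, and its limit has tail exponent $\beta_q$.

(ii) If $q$ is frozen, regular sequences exist. Along any of them, every limit law of $y_q(n)$ has tail exponent $\beta_q$.

For Gaussian fields and non-lattice tree cascades, the full sequence of sizes is regular (Section V B). The consequences for Eq. (1) are drawn in Section V C.

## III. Real-space renormalization analysis

Constants $C$ may depend on the model and on fixed parameters, but not on scales or positions. A sequence of positive variables indexed by $n$ is *moderate* if each of its positive moments is bounded in $n$. The letter $R$ denotes such a sequence and may change from line to line. By Hölder's inequality, multiplication by $R$ turns a bounded moment of order $s$ into bounded moments of all lower orders.

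### A. Evolution of the partition functions upon coarse-graining

Let $\mathcal F_k$ be generated by $\xi_0,\dots,\xi_{k-1}$. For $Q\in\mathcal D_k$ and $k\le n$, put $Z_q^Q=b^{dn}\int_Q(w_n/w_k)^q\,dx$. These variables are copies of $Z_q(n-k)$, independent of $\mathcal F_k$, and mutually independent within one colour. They satisfy
$$\sum_{Q\in\mathcal D_k}\big(\inf_Qw_k^q\big)Z_q^Q\ \le\ Z_q(n)\ \le\ \sum_{Q\in\mathcal D_k}\big(\sup_Qw_k^q\big)Z_q^Q .\tag{9}$$
This replaces the exact recursion of [3]. The variables $M_q(n)=b^{n\varphi(q)}Z_q(n)$ form a positive martingale of mean one, and $M_1=Z_1$.

Put $\Omega_k(x)=\sum_{i<k}\omega_{i,k}(x)$, which bounds the variation of $\ln w_k$ within distance $b^{1-k}$ of $x$. Put also $S_p(k)=\sum_{Q\in\mathcal D_k}\sup_Qw_k^p$.

**Lemma 1.** For real $p$ and $s\ge0$,
$$\mathbb E\big[w_k(x)^pe^{s\Omega_k(x)}\big]\le Cb^{-k(d+\varphi(p))},\qquad \mathbb ES_p(k)\le Cb^{-k\varphi(p)}.\tag{10}$$
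For $p\le0\le p'$,
$$\mathbb E\big[S_p(k)S_{p'}(k')\big]\le Cb^{-k\varphi(p)-k'\varphi(p')}.\tag{11}$$

*Proof.* The first average factorizes over layers. Cauchy–Schwarz, the inequality $(e^t-1)^2\le e^{2t}-1$ for $t\ge0$, and (H3) give
$$\mathbb E\,e^{p\xi_i(x)+s\omega_{i,k}(x)}\le\mathbb Ee^{p\xi}\,\big(1+Cb^{-\delta(k-i)/2}\big).$$
The product of the correction factors is bounded. Since $\sup_Qw_k^p\le w_k(x)^pe^{|p|\Omega_k(x)}$ for any $x\in Q$, this proves (10).

For (11), fix $x\in Q\in\mathcal D_k$ and $x'\in Q'\in\mathcal D_{k'}$, and bound both suprema in the same way. Let $j$ be the minimum of $k$, $k'$ and the first integer $i$ with $|x-x'|>b^{-i}$.

A layer $i\ge j$ either enters at most one factor or takes independent values at $x$ and $x'$. For $i<j$, use $\xi_i(x')\le\xi_i(x)+\omega_{i,j}(x)$ and
$$\mathbb Ee^{(p+p')\xi}\le\mathbb Ee^{p\xi}\;\mathbb Ee^{p'\xi}.$$
This inequality holds because $e^{p\xi}$ is non-increasing and $e^{p'\xi}$ is non-decreasing in $\xi$. Each layer carries at most three oscillation terms, and their total cost is bounded as before. Summing over $Q$ and $Q'$ gives (11). ∎

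### B. Comparison with the largest cell

For $\varepsilon>0$ define
$$A_q(n)=\max_{0\le k\le n}\ b^{k(\varphi(q)+\varepsilon)}\sup_Dw_k^q\ \ge1 .\tag{12}$$
For every $s>0$,
$$A_q(n)^s\le\sum_{k\le n}b^{ks(\varphi(q)+\varepsilon)}S_{qs}(k).\tag{13}$$

**Lemma 2.** For every real $q$ and every $\varepsilon>0$, one has $M_q(n)\le R\,A_q(n)^{1+\varepsilon}$.

*Proof.* For $Q\in\mathcal D_k$ let $a_Q=b^{k(d+\varphi(q))}\int_Qw_k^q$, so that $\sum_Qa_Q=M_q(k)$. The martingale increment is $M_q(k+1)-M_q(k)=\sum_Q\Delta_Q$, where
$$\Delta_Q=b^{k(d+\varphi(q))}\int_Qw_k^q\Big(\frac{e^{q\xi_k}}{\mathbb Ee^{q\xi}}-1\Big)dx .$$
Fix $N\ge2$. Given $\mathcal F_k$, the $\Delta_Q$ are centred, are independent within each colour, and have $L^N$ norm at most $Ca_Q$. The Marcinkiewicz–Zygmund inequality bounds the conditional $L^N$ norm of the increment by $C(\sum_Qa_Q^2)^{1/2}$.

For $u\ge1$, let $T$ be the first $k$ with $A_q(k)>u$. On $\{T>k\}$ we have $a_Q\le ub^{-\varepsilon k}$, and hence $\sum_Qa_Q^2\le ub^{-\varepsilon k}M_q(k)$. The finite quantity $m=\max_{k\le n}\|M_q(k\wedge T)\|_N$ therefore satisfies
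$$m\le1+C\sum_kb^{-\varepsilon k/2}(um)^{1/2}.$$
Thus $m\le Cu$, which gives $\mathbb E[M_q(n)^N;\,A_q(n)\le u]\le Cu^N$. Splitting according to $2^h\le A_q(n)<2^{h+1}$ yields
$$\mathbb E\big[(M_q(n)/A_q(n)^{1+\varepsilon})^N\big]\le C\sum_{h\ge0}2^{-h\varepsilon N}<\infty.\qquad∎$$

**Lemma 3.** Let $q$ be non-frozen. For small $\varepsilon$, both $A_q(n)$ and $M_q(n)$ are bounded in $L^s$ for some $s>1$. The martingale $M_q(n)$ has a positive limit, and $1/M_q(n)$ is moderate. Furthermore, for every $\varepsilon>0$,
$$\sup_Dw_k\le R\,b^{\varepsilon k}M_1(n)\quad\text{simultaneously for all }k\le n.\tag{14}$$

*Proof.* Since $f(q)>0$, we have $\varphi(qs)>s\varphi(q)$ for $s$ slightly above $1$. Eqs. (10) and (13), followed by Lemma 2, give the moment bounds. The limit $M=M_q(\infty)$ thus has mean one, and $\mathbb P(M>1/2)=c>0$.

Apply the lower bound in (9) to the most populated colour and let $n\to\infty$. For any $s>0$,
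$$\mathbb P(M<t)\le(1-c)^{3^{-d}b^{dk}}+\mathbb P\big(b^{k\varphi(q)}\inf_Dw_k^q<2t\big)\le e^{-c'b^{dk}}+C^{k+1}t^s .$$
The last step uses (10) with $p=-qs$. Choosing $b^{dk}$ of order $(\ln t)^2$ shows that $M$ has all negative moments. Jensen's inequality transfers these bounds to $M_q(n)=\mathbb E[M|\mathcal F_n]$.

Finally, pick a point $x_Q$ in each cube. Eq. (9) gives $\sup_Qw_k\le e^{2\Omega_k(x_Q)}M_1(n)/Z_1^Q$. So (14) holds with
$$R=\max_{k\le n}\ \max_{Q\in\mathcal D_k}b^{-\varepsilon k}e^{2\Omega_k(x_Q)}/Z_1^Q.$$
Its $N$-th moment is at most $C\sum_kb^{(d-\varepsilon N)k}$, which is finite for large $N$. ∎

In particular, $\mathbb E\ln M_q(n)$ converges for non-frozen $q$. This proves (4) in that range, the regularity of the full sequence, and the convergence in Theorem 2(i).

### C. Thick cells

Call $Q\in\mathcal D_k$ *$p$-thick* if $|\log_bw_k+k\alpha(p)|\le\varepsilon k$ throughout $Q$.

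Let $\mathbb P_{p,k}$ be the law of a point $x\in D$ and of the layers, with density $w_k(x)^p/\mathbb Ew_k(x)^p$ relative to $dx\otimes\mathbb P$. The marginal law of the layers has density $M_p(k)$. Given $x$, the layers remain independent, and those of index at least $k$ are unchanged.

**Lemma 4.** Fix $p$ and $\varepsilon>0$. With $\mathbb P_{p,k}$-probability tending to one as $k\to\infty$, uniformly in $n\ge k$:

(i) the cube of $\mathcal D_k$ containing $x$ is $p$-thick;

(ii) if $f(p)<0$, then $M_p(k)\le b^{k(-f(p)+\varepsilon)}$;

(iii) if $p\le p_*$, then $M_1(n)\le b^{\varepsilon k}$.

*Proof.* Under the tilt, $\log_bw_k(x)$ is a sum of i.i.d. variables of mean $-\alpha(p)$. By (10), $e^{\Omega_k(x)}$ has bounded tilted mean. This proves (i).

Split $D$ into the shells $b^{-j}<|z-x|\le b^{1-j}$ for $1\le j\le k$, and include the remaining ball in the shell $j=k$. On shell $j$, the layers of index at least $j$ are unaffected by the tilt. Given $x$ and $\mathcal F_j$, the contribution of this shell to $M_r(n)$ therefore has mean at most
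$$Cb^{j\varphi(r)}w_j(x)^re^{|r|\Omega_j(x)}.$$
For $0<\lambda\le1$, subadditivity, Jensen's inequality and (10) give
$$\mathbb E_{p,k}M_r(n)^\lambda\le C\sum_{j\le k}b^{j[\lambda\varphi(r)+\varphi(p)-\varphi(p+\lambda r)]}.$$
The bracket equals $\lambda[\varphi(r)-r\alpha(p)]+O(\lambda^2)$. Apply Markov's inequality with small $\lambda$. The choice $r=p$, $n=k$ gives (ii). The choice $r=1$ gives (iii), since $\alpha(p)\ge0$ there. ∎

**Lemma 5.** Fix $p$ and $\varepsilon>0$.

(a) If $f(p)>0$, then with probability tending to one, $\mathcal D_k$ contains at least $b^{k(f(p)-\varepsilon)}$ $p$-thick cubes of one colour.

(b) If $f(p)<0$ and $k$ is large, every event $E$ concerning the layers with $\mathbb P_{p,k}(E)\ge1/2$ has $\mathbb P(E)\ge b^{k(f(p)-\varepsilon)}$.

*Proof.* (a) Use a smaller tolerance $\varepsilon'$ in the definition of thickness. By Lemma 4(i), the contribution of non-thick cubes to $M_p(k)$ has mean tending to zero. By Lemma 3, $M_p(k)$ has a positive limit. Each thick cube contributes at most $b^{-k(f(p)-|p|\varepsilon')}$, which gives the count.

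(b) Write $\mathbb P(E)=\mathbb E_{p,k}[\mathbf 1_E/M_p(k)]$ and use Lemma 4(ii) with $\varepsilon/2$. ∎

## IV. Travelling-wave analysis for layered multifractals

Fix $q\neq0$. Let $\tau$ be the right-hand side of (4), and put $u_n=\mathbb E\ln Z_q(n)$. By Lemma 3, $u_n$ differs from $\ln Y_q^{typ}(n)$ by a bounded amount.

### A. Width and velocity of the front

Conditional Jensen gives $u_{n+1}\le u_n-\varphi(q)\ln b$, and (9) gives $u_{n+1}\ge u_n-C$.

Two cubes of the same colour in $\mathcal D_2$ give $Z_q(n+2)\ge(\inf_Dw_2^q)\max(Z',Z'')$, where $Z'$ and $Z''$ are independent copies of $Z_q(n)$. Taking logarithms and averaging, as in [17], we get
$$u_{n+2}\ge u_n-C+\tfrac12\mathbb E|\ln Z'-\ln Z''|.$$
Therefore
$$\sup_n\mathbb E|\ln Z_q(n)-u_n|<\infty .\tag{15}$$
Together with Lemma 3, this proves the first assertion of Theorem 2.

For the rest of this subsection, let $q$ be frozen. Since $\beta_q^0=q_\pm/q\le1$, we have $Z_q(n)^{\beta_q^0}\le S_{q_\pm}(n)$. Eq. (10) then gives $u_n\le-n\tau\ln b+C$.

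Next let $p\in(q_-,q_+)$ and $0<\varepsilon<f(p)$. For all large $k$ and all $m\ge0$,
$$\mathbb P\big(Z_q(m)>Ce^{u_{m+k}}\,b^{k(q\alpha(p)+\varepsilon)}\big)<b^{-k(f(p)-\varepsilon)} .\tag{16}$$
Indeed, by Lemma 5(a), with probability at least $1/2$ there are $b^{k(f(p)-\varepsilon)}$ cubes of one colour on which $w_k^q\ge b^{-k(q\alpha(p)+\varepsilon)}$. Their variables $Z_q^Q$ are independent. If (16) failed, Eq. (9) would give
$$\mathbb P\big(Z_q(m+k)>Ce^{u_{m+k}}\big)\ge\tfrac12(1-e^{-1}),$$
which contradicts (15) for large $C$.

Eqs. (15) and (16) imply $u_{m+k}-u_m\ge-k(q\alpha(p)+\varepsilon)\ln b-C$. Letting $p\to q_\pm$ and $\varepsilon\to0$, we obtain
$$u_{m+k}-u_m\ge-k\tau\ln b-o(k)\quad\text{uniformly in }m.\tag{17}$$
Taking $m=0$ completes the proof of (4).

To construct regular sequences, put $e_n=u_{n+1}-u_n+\tau\ln b$, with $e_n=0$ for $n<0$. This sequence is bounded and has Cesàro mean zero. Let $\nu$ be a weak limit of the empirical laws of the shifted sequences $(e_{n+k})_{k\in\mathbb Z}$, for $N\le n<2N$. It is shift-invariant and has mean zero.

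By Birkhoff's theorem, the forward and backward averages converge $\nu$-almost surely to the same limit. This limit has mean zero and is non-negative by (17), so it vanishes. Choose a point of the support of $\nu$ where both averages tend to zero. It is a pointwise limit of sequences $(e_{n_i+k})_k$ with $n_i\to\infty$, and this sequence $(n_i)$ satisfies (8).

### B. Tail analysis for non-frozen $q$

We show that $M_q(n)/M_1(n)^q$ has bounded moments of every order below $\beta_q$. The tail exponent is then at least $\beta_q$.

*Case $q>0$.* Put $h_k=\sup_Dw_k$. Eq. (14) and the moderation of $1/M_1$ give $h_k/M_1(n)\le Rb^{\varepsilon k}\min(h_k,1)$. By Lemma 2,
$$\frac{M_q(n)}{M_1(n)^q}\le R\,A_q(n)^{\varepsilon}\,\max_k\ b^{k(\varphi(q)+(1+q)\varepsilon)}\min(h_k,1)^q .\tag{18}$$
The factor $A_q^\varepsilon$ is bounded in $L^{1/\varepsilon}$, and $\varepsilon$ can be taken arbitrarily small.

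If $0<q<1$, then $\varphi(q)<0$ and the maximum is at most $1$. All moments are therefore bounded.

If $q>1$, take $1<s<\beta_q$ and $p=\min(qs,p_*)$. Then $\min(h_k,1)^{qs}\le S_p(k)$ and $\varphi(p)>s\varphi(q)$. By (10), the $s$-th moment of the maximum is bounded by a convergent geometric series when $\varepsilon$ is small. Hölder's inequality concludes.

*Case $q<0$.* Lemma 2 gives $M_qM_1^{|q|}\le R\,(A_qA_1^{|q|})^{1+\varepsilon}$. For $s<\beta_q$, choose
$$\max(s,1)<s'<\beta_q^0,\qquad\max(|q|s,1)<p'<\kappa .$$
Then $\varphi(qs')>s'\varphi(q)$ and $\varphi(p')>0$. Since $A_q,A_1\ge1$, Eqs. (11) and (13) give
$$\mathbb E\big[A_q^sA_1^{|q|s}\big]\le C\sum_{k,k'}b^{-k[\varphi(qs')-s'\varphi(q)-s'\varepsilon]-k'[\varphi(p')-p'\varepsilon]},$$
which is finite for small $\varepsilon$.

### C. Tail analysis for frozen $q$

Take a regular sequence along which $y_q(n_i)$ converges in law. By (15), we may pass to a subsequence along which $Z_q(n_i-K)e^{-u_{n_i}}$ converges in law to a variable $\zeta_K$, for every $K\ge0$.

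Apply (16) with $m=n_i-K$ and use (8). For all large $k$, uniformly in $K$,
$$\mathbb P\big(\zeta_K>Cb^{K(\tau+\varepsilon)+k(q\alpha(p)-\tau+2\varepsilon)}\big)\le b^{-k(f(p)-\varepsilon)} .$$
Here $q\alpha(p)-\tau>0$. Since $f'(p)=p\varphi''(p)$, the ratio $f(p)/(q\alpha(p)-\tau)$ tends to $q_\pm/q=\beta_q^0$ as $p\to q_\pm$. Consequently
$$\mathbb E\zeta_K^s\le Cb^{Ks(\tau+\varepsilon)}\qquad\text{for all }0<s<\beta_q^0,\ \varepsilon>0.\tag{19}$$
For $q>0$, Eq. (19) with $K=0$ and the moderation of $1/M_1$ show that the tail exponent is at least $\beta_q$.

For $q<0$, the two factors must be treated jointly. Fix $\sigma<\beta_q$, then $p'\in(\max(1,|q|\sigma),\kappa)$ and $s\in(\sigma,\beta_q^0)$. Take $\varepsilon$ so small that $(1+\varepsilon)|q|\sigma\le p'$ and $\varepsilon p'\le\varphi(p')/2$. Given $t$, let $K$ be the smallest integer with $b^{K\varphi(p')/2}\ge t^\sigma$. Thus $K=O(\ln t)$, with a constant independent of $s$ and $\varepsilon$.

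By (10) and a union bound over $k>K$, we have $A_1(n)=A_1(K)$ outside an event of probability $O(t^{-\sigma})$. Outside a second such event, Lemma 2 gives
$$M_1(n)^{|q|}\le t^\varepsilon B,\qquad B=A_1(K)^{(1+\varepsilon)|q|}.$$
The variable $B$ is $\mathcal F_K$-measurable. Off these two events, $y_q(n)>t$ requires $Z_q(n)e^{-u_n}>1/v$, where $v=CBt^{\varepsilon-1}$.

Now use (9) at level $K$, together with $\mathbf 1\{\sum x_Q>1\}\le\sum\min(x_Q,1)^s$, which holds because $s<1$. As $i\to\infty$, the upper limit of the conditional probability given $\mathcal F_K$ is at most
$$\min(1,\Theta v^s)\le(1+\Theta)v^\sigma,\qquad\Theta=S_{qs}(K)\,\mathbb E\zeta_K^s .$$
Since $B^\sigma\le A_1(K)^{p'}$, Eqs. (10), (11), (13) and (19) bound its average by
$$Ct^{-(1-\varepsilon)\sigma}\big(1+b^{K[s\tau-\varphi(qs)+s\varepsilon]}\big).$$
The quantity $s\tau-\varphi(qs)$ tends to zero as $s\uparrow\beta_q^0$. Letting $s\uparrow\beta_q^0$, $\varepsilon\to0$ and then $\sigma\uparrow\beta_q$ shows that the tail exponent is at least $\beta_q$.

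### D. Selection of the tail exponent

It remains to exhibit rare events that attain these bounds. The argument applies along any regular sequence, whether or not $q$ is frozen.

Let $f(p)<0$ and put $g=\tau-q\alpha(p)$. Under $\mathbb P_{p,k}$, the variable $Z_q^Q$ of the cube containing $x$ is an untilted copy of $Z_q(n-k)$. By (15), it exceeds $e^{u_{n-k}}b^{-\varepsilon k}$ with probability tending to one. Combine this with (8), (9) and Lemmas 4 and 5(b). For large $k$, and then large $i$,
$$\mathbb P\Big(Z_q(n_i)e^{-u_{n_i}}\ge b^{k(g-O(\varepsilon))},\ M_1(n_i)\le b^{\varepsilon k}\Big)\ge b^{k(f(p)-\varepsilon)} .\tag{20}$$
The second condition is omitted when $p>p_*$. If $g>0$, this is a power-law lower bound with exponent $-f(p)/g$. We choose $p$ as follows.

(i) Let $q$ be non-frozen with $\beta_q^0<\infty$, and take $p=\min(q\beta_q^0,p_*)$.

- If $p=q\beta_q^0$, then $\varphi(p)=\beta_q^0\varphi(q)$, and $g>0$ by strict concavity.
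- If $p=p_*$, then $\alpha(p)=0$, $g=\varphi(q)>0$ and $\varphi(p_*)=\beta_q^0g$.

In both cases $-f(p)/g=\beta_q^0$.

(ii) Let $q$ be frozen, and let $p$ tend to $q_\pm$ from outside $[q_-,q_+]$. Then $g>0$ and $-f(p)/g\to q_\pm/q=\beta_q^0$.

All these choices have $p\le p_*$. For $q>1$, Eq. (20) therefore controls both the numerator and the denominator of $Y_q$. This proves Theorem 2 for positive $q$.

For $q<0$ there is a second mechanism. If $\kappa<\infty$, apply (20) with $q=1$ and $p=\kappa$, for which $-f(p)/g=\kappa$. Together with Lemma 2 and (13), this shows that $M_1(\infty)$ has tail exponent $\kappa$.

Now take two cubes $Q,Q'\in\mathcal D_2$ of the same colour. Eq. (9) gives
$$Y_q(n)\ge G\;Z_q^Q\;\big(Z_1^{Q'}\big)^{|q|},\qquad G=\big(\inf_Dw_2^q\big)\big(\inf_Dw_2\big)^{|q|}>0 .\tag{21}$$
The three factors are independent, and the shifted sequence $(n_i-2)$ is regular. Making $Z_q^Q$ large bounds the tail exponent by $\beta_q^0$. Making $Z_1^{Q'}$ large bounds it by $\kappa/|q|$. This completes the proof of Theorem 2. ∎

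## V. Relations between the tail exponents and the two spectra

### A. Disorder-averaged spectrum

We now prove (5). If $\|X_n\|_2\le C^n$ and $\mathbb EX_n\ge C^{-n}$, then $\mathbb E[RX_n]\le b^{o(n)}\mathbb EX_n$. This follows by splitting at $R=b^{\varepsilon n}$ and using Cauchy–Schwarz. Moderate factors can thus be dropped from the upper bounds below.

*Case $q>0$.* Put $p=\min(q,p_*)$. Eq. (14) and Lemma 3 give $Y_q(n)\le Rb^{(q-p)\varepsilon n}Z_p(n)$, so $\mathbb EY_q\le b^{-n\varphi(p)+o(n)}$. Conversely,
$$\mathbb EY_q(n)=b^{-n\varphi(p)}\,\mathbb E_{p,n}\big[w_n(x)^{q-p}M_1(n)^{-q}\big].$$
Since $(q-p)\alpha(p)=0$, Lemma 4(i) and (iii) show that the last average is at least $b^{-o(n)}$.

*Case $q<0$.* For $p'>\max(|q|,1)$ and small $\varepsilon$, Lemma 2 gives $Y_q(n)\le R\,S_q(n)A_1(n)^{p'}$. Use (11) and (13), then let $\varepsilon\to0$ and $p'\downarrow\max(|q|,1)$. This gives the upper bound on $\mathbb EY_q$ corresponding to (5).

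For the lower bound, (21) gives
$$\mathbb EY_q(n)\ge c\,b^{-n\varphi(q)}\,\mathbb EZ_1(n-2)^{|q|}.$$
The last average is bounded below by Lemma 3, which suffices for $|q|\le\kappa$. For $p=|q|>\kappa$, use $Z_1(m)^p\ge\sum_{Q\in\mathcal D_m}\inf_Qw_m^p$. Cauchy–Schwarz and (10) give
$$\mathbb E\big[w_m^pe^{-p\Omega_m}\big]\ge\frac{(\mathbb Ew_m^p)^2}{\mathbb E[w_m^pe^{p\Omega_m}]}\ge c\,\mathbb Ew_m^p .$$
Hence $\mathbb EZ_1(m)^p\ge cb^{-m\varphi(p)}$. This completes the proof of Theorem 1. ∎

### B. Example of Gaussian multifractality

Let $\rho$ be a smooth, non-negative, radial, positive-definite function, supported in the unit ball, with $\rho(0)=1$. Let $X_t(x)$ be the centred Gaussian field with independent increments in $t$ and covariance $\int_0^t\rho(e^v(x-z))\,dv$. For $0<\gamma^2<2d$, the layers
$$\xi_k=\gamma\big(X_{(k+1)\ln b}-X_{k\ln b}\big)-\tfrac12\gamma^2\ln b$$
satisfy (H1)–(H4), with $\delta=1$. In $d=2$, $w_n$ is proportional to the intensity of the Dirac zero mode [8] in a vector potential cut off at scale $1/L$. With $q_c^2=2d/\gamma^2$,
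$$\varphi(q)=d(q-1)\Big(1-\frac q{q_c^2}\Big),\qquad q_\pm=\pm q_c,\qquad\kappa=q_c^2,\qquad p_*=\frac{1+q_c^2}2 .$$

For frozen $q$, it is known that $(\ln L)^\chi L^{\tau_{typ}(q)}Z_q$ converges in law to a finite positive variable. Here $\chi=1/2$ for $|q|=q_c$ [10], and $\chi=3|q|/(2q_c)$ for $|q|>q_c$ [11]. By (15),
$$u_n=-\tau_{typ}(q)\ln L-\chi\ln\ln L+O(1),$$
so the full sequence of sizes is regular. For non-lattice tree cascades, the analogous convergence theorems [6,7] give the same conclusion.

Put $q_1=2q_c^2/(1+q_c^2)$, which lies in $(1,q_c)$. Eq. (7) becomes:

| range of $q$ | $\beta_q$ | relation (1) |
|---|---|---|
| $q\le-q_c$ | $q_c/\lvert q\rvert$ | holds |
| $-q_c\le q\le-1$ | $q_c^2/q^2$ | holds |
| $-1<q<0$ | $q_c^2/\lvert q\rvert$ | **fails** |
| $0<q<1$ | $\infty$ | no power-law tail |
| $1<q\le q_1$ | $\dfrac{(q_c^2-1)^2}{4(q-1)(q_c^2-q)}$ | holds |
| $q_1\le q\le q_c$ | $q_c^2/q^2$ | holds |
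| $q\ge q_c$ | $q_c/q$ | holds |

The value $q_c^2/q^2$, given in [3] for all $|q|<q_c$, is thus not the exponent of this wave function on $-1<q<q_1$. On $(1,q_1)$ the relation survives, provided one inserts the pre-frozen spectrum of [12,13]. On $(-1,0)$ it is violated:
$$\tau_{av}(q\beta_q)-\beta_q\tau_{typ}(q)=\frac{d\,(1-|q|)(q_c^2-|q|)}{|q|}>0 .$$
For instance, $q_c=2$ and $q=-1/2$ give $\beta_q=8$ instead of $16$. The averaged spectrum also has a transition at $q=-q_c^2$, below which $\tau_{av}(q)=-2d(1+q^2/q_c^2)$.

These exponents are stable under perturbation. Multiplying $w_n$ by $e^{H(x)}$ changes $\ln Y_q$ by at most $2|q|\sup|H|$. If $\sup|H|$ has all exponential moments, no exponent changes, whatever the dependence between $H$ and the layers. By Theorem A of [19], the planar Gaussian free field on an interior square can be realized as $X_\infty$ plus a Hölder-continuous Gaussian field. The table therefore also applies to the limiting I.P.R. of the free field for $|q|<q_c$.

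### C. General case: competition with the normalization

**Corollary.** Assume (H1)–(H4) and $q\neq0,1$.

(i) One has $\tau_{av}(q)=\tau_{typ}(q)$ if and only if $\beta_q\ge1$.

(ii) If $\beta_q$ is finite, relation (1) holds for $q>1$, and for $q<0$ when $\beta_q^0\le\kappa/|q|$.

(iii) If $q<0$ and $\kappa/|q|<\beta_q^0$, relation (1) fails, except possibly at the single point $q=-\kappa$.

(iv) Relation (1) holds for every $q$ with finite $\beta_q$ if and only if $\kappa=\infty$.

*Proof.* Statement (i) follows by comparing (4), (5) and (7). Both conditions are equivalent to $\max(q_-,-\kappa)\le q\le q_+$.

In (ii) we have $q\beta_q\ge-\kappa$, so (5) turns (1) into the equality case of (6).

In (iii) we have $\tau_{av}(q\beta_q)=\varphi(-\kappa)$. The equation $\varphi(qs)=s\tau_{typ}(q)$ has no root below $\beta_q^0$ other than possibly $s=1$. That root corresponds to $q=-\kappa$.

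For (iv), the case $\kappa=\infty$ follows from (ii). If $\kappa<\infty$, then $(\kappa/|q|)\varphi(q)\to-\infty$ as $q\uparrow0$. So the inequality in (6) is strict at $s=\kappa/|q|$, and (iii) applies to all small negative $q$. ∎

The cascades of [3] have $Z_1\equiv1$ and $\kappa=\infty$, which explains why the violation cannot be seen there. When $\kappa<\infty$, one rare peak can absorb almost all the probability. It depletes the rest of the sample and increases every negative moment. Relation (1) does not account for this event.

The violation can even reach every negative $q$ other than $-\kappa$. Take a binary tree cascade in $d=1$ with independent factors $e^\xi$, equal to $3$ with probability $1/7$ and to $2/3$ otherwise. Then $\varphi'(1)=(3+\log_23)/7>0$, and $\kappa<\infty$ because $3>2$. Also $f(-\infty)=\log_2(12/7)>0$, so $q_-=-\infty$ and $\beta_q^0=\infty$ for $q<0$. Hence $\beta_q=\kappa/|q|$ for all $q<0$. For $q<-\kappa$, the typical and averaged spectra differ although the typical spectrum has not terminated.

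## VI. Conclusions and perspectives

We have determined the travelling-wave tails of normalized layered multifractals in every dimension. For $q>1$, the Mirlin–Evers relation survives both the loss of the tree geometry and the correlations created by normalization. For $q<0$, it must be replaced by $\beta_q=\min(\beta_q^0,\kappa/|q|)$. The additional exponent $\kappa$ can be read from the averaged spectrum, which has a kink at $q=-\kappa$.

Three questions remain open.

(i) Our results concern exponents. We have not determined the amplitudes of the tails or possible logarithmic factors.

(ii) For frozen $q$ and general layers, the tail is established along regular sequences of sizes. We expect the full sequence to be regular, but we have deduced this only for Gaussian fields and non-lattice tree cascades.

(iii) Eigenfunctions at Wigner–Dyson transitions are not known to be layered multifractals. It would be interesting to test whether rare peaks also control their coarse-grained I.P.R. at small negative $q$.
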